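\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{ass}{Assumption}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[Global Convergence of an Obstacle Gradient Flow]{On the Global Convergence of the Obstacle Gradient Flow for Euler's Elastic Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We classify the long-time behavior of the $W^{2,2}$-gradient flow of the elastic energy of graphs above a continuous obstacle. If the stationary variational inequality has a solution, then every flow line converges to it at an exponential rate. If it has none, then the slope tends to infinity along every flow line. No smallness, symmetry or additional regularity of the initial datum is required.
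\end{abstract}

\maketitle

\section{Introduction}

A natural way to look for the solution of an obstacle problem is to start from any admissible function and let the energy descend. If the energy is neither convex nor coercive, this may fail even though a solution exists, because the flow line can escape to infinity. In this article we show that the Sobolev gradient flow of Euler's elastic energy of graphs never fails in this way.

Let $H:=W^{2,2}(0,1)\cap W^{1,2}_0(0,1)$, with scalar product $(u,\phi):=\int_0^1u''\phi''\dd x$ and norm $\|\cdot\|$. For an obstacle $\psi\in C^0([0,1])$ with $\psi(0),\psi(1)<0$ we consider
\begin{equation*}
\E(u):=\int_0^1\frac{u''(x)^2}{(1+u'(x)^2)^{5/2}}\dd x\qquad\text{on}\qquad C_\psi:=\{u\in H: u\geq\psi\}.
\end{equation*}
We call $u\in C_\psi$ a \emph{critical point} if it solves the variational inequality
\begin{equation}\label{eq:VI}
D\E(u)(\tilde u-u)\geq0\qquad\forall\,\tilde u\in C_\psi .
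\end{equation}
The minimization problem goes back to Dall'Acqua and Deckelnick \cite{DD}. It is solvable for small obstacles, but not for high cones \cite{M1}. For symmetric cones the exact threshold and the uniqueness of symmetric minimizers were found by Miura \cite{Miura} and Yoshizawa \cite{Y1}, see also \cite{DMOY}. Two objects recur in these works: the constant $c_0:=\int_\R(1+s^2)^{-5/4}\dd s$, and the arc $U_0$ of Euler's rectangular elastica that joins $(0,0)$ to $(1,0)$ with vertical tangents.

M\"uller \cite{M2} constructed the steepest descent flow of $\E$ in $C_\psi$ for the metric of $H$, the \emph{Obstacle Gradient Flow}. His main result on its asymptotics, \cite[Theorem 5.11]{M2}, assumes that $\psi$ is $C^1$ near the endpoints and that the initial datum $u_0$ lies in $W^{3,\infty}(0,1)$ with $u_0''(0)=u_0''(1)=0$. It says that along \emph{some} sequence of times either $\|u(t)'\|_\infty\to\infty$ or $u(t)$ tends to a critical point. The alternative is decided there for symmetric obstacles and symmetric data in two situations. The flow subconverges if $\E(u_0)<c_0^2$, and it does not if $\psi$ is a suitable high cone and $\E(u_0)<\frac43c_0^2$.

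Later work has concentrated on $L^2$-flows, see \cite{OY,M3} and the overview in \cite{Y2}. For these, subconvergence is known if $\E(u_0)<c_0^2/4$, and full convergence is known for symmetric cones and symmetric data of small energy \cite{M3,Y1}. In these convergence results the slope is bounded by means of the energy, which is impossible for large data. Convergence of a Sobolev gradient flow for all data was shown by Okabe and Schrader \cite{OS} for closed curves with length penalization and no obstacle, where steep tangents cause no difficulty.

Our main results are Theorem \ref{thm:main} and Theorem \ref{thm:rate}. They show that the alternative is decided by the obstacle alone.
\begin{itemize}
\item If \eqref{eq:VI} has a solution $u_*$, then $\|u(t)-u_*\|\leq Ce^{-\nu t}$ for \emph{every} $u_0\in C_\psi$, with a rate $\nu>0$ that depends only on $\psi$.
\item If \eqref{eq:VI} has no solution, then $\lim_{t\to\infty}\|u(t)'\|_\infty=\infty$ for \emph{every} $u_0\in C_\psi$.
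\end{itemize}
For symmetric obstacles the first case occurs exactly if $\psi<U_0$, see Corollary \ref{cor:sym}.

The essential point is a bound for the slope at arbitrary energy. Compactness arguments alone do not give it, since there are many stationary configurations with vertical tangents, also when \eqref{eq:VI} is solvable. We exclude them dynamically. For fixed $x$, the third derivative of $u$ formally obeys an ordinary differential equation in time, whose nonlinear term has the sign of $u'$ and whose forcing term is monotone in $x$. As a consequence, a steeply ascending part of the graph can become sharper only at the expense of a steeply descending part, unless the obstacle pushes in between. We turn this into a Lyapunov function on pairs of points. Reading a viscous equation as a family of ordinary differential equations is an idea familiar from one-dimensional viscoelasticity, see \cite{Andrews,Pego,BS}.

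The article is organized as follows. In Section \ref{sec:flow} we recall the flow and write it in pointwise form. Section \ref{sec:equi} provides the stationary tools, in particular the fact that a critical point cannot coexist with an equilibrium that has one vertical end. Section \ref{sec:slope} is the core of the article and contains the bound for the slope. In Section \ref{sec:asym} we deduce the classification and the rate of convergence. Two technical proofs are deferred to Appendix \ref{sec:App}.

\section{The Obstacle Gradient Flow}\label{sec:flow}

\subsection{Definition and First Properties}

\begin{ass}[Assumption on the Obstacle]\label{ass:psi}
Throughout the article, $\psi\in C^0([0,1])$ and $\psi(0),\psi(1)<0$.
\end{ass}

Following \cite{DG} we put
\begin{equation*}
g(s):=(1+s^2)^{-5/4},\qquad G(s):=\int_0^sg(\sigma)\dd\sigma,\qquad a:=g^2 .
\end{equation*}
Then $G$ maps $\R$ onto $(-\frac{c_0}2,\frac{c_0}2)$. The function $a$ is even and decreasing on $[0,\infty)$, and $|a'|\leq\frac52a$. For $u,\phi\in H$ one has $\|\phi'\|_\infty\leq\|\phi\|$ and
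\begin{equation*}
\E(u)=\int_0^1\big(G(u')'\big)^2\dd x,\qquad D\E(u)(\phi)=\int_0^1\big(2a(u')u''\phi''+a'(u')u''^2\phi'\big)\dd x .
\end{equation*}
In particular
\begin{equation}\label{eq:hoelder}
|G(u'(x_1))-G(u'(x_2))|^2\leq\E(u)\,|x_1-x_2| .
\end{equation}
The function $U_0\in C^0([0,1])$ vanishes at $0$ and $1$, and in $(0,1)$ it satisfies
\begin{equation}\label{eq:U0}
G(U_0'(x))=c_0(\tfrac12-x),\qquad c_0U_0=2(1+U_0'^2)^{-1/4}.
\end{equation}
We write $(s)_\pm:=\max\{\pm s,0\}$.

\begin{definition}[Obstacle Gradient Flow, \cite{M2}]
An \emph{Obstacle Gradient Flow} with initial datum $u_0\in C_\psi$ is a continuous curve $u:[0,\infty)\to C_\psi$ with $u(0)=u_0$ that lies in $W^{1,2}((0,T),H)$ for all $T>0$ and satisfies, for almost every $t$,
\begin{equation*}
(FVI)\qquad(\dot u(t),\tilde u-u(t))+D\E(u(t))(\tilde u-u(t))\geq0\qquad\forall\,\tilde u\in C_\psi .
\end{equation*}
\end{definition}

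\begin{prop}[Well-Posedness, \cite{M2}]
For each $u_0\in C_\psi$ there is exactly one Obstacle Gradient Flow starting at $u_0$, and
\begin{equation}\label{eq:diss}
\E(u(t))+\int_0^t\|\dot u(\tau)\|^2\dd\tau=\E(u_0)\qquad\forall\,t\geq0 .
\end{equation}
\end{prop}

\begin{proof}
The identity and uniqueness are \cite[Propositions 2.5 and 2.8]{M2}. By \cite[Theorem 4.10]{M2} a flow exists if $u_0\in C_\psi\cap W^{3,\infty}(0,1)$ and $u_0''(0)=u_0''(1)=0$, and by \cite[Corollary 2.10]{M2} the data that admit a flow form a closed set. The former data are dense in $C_\psi$. Indeed, $u_0+\epsilon x(1-x)$ lies strictly above $\psi$ on $[0,1]$, and its second derivative can be approximated in $L^2$ by functions in $C_0^\infty(0,1)$.
\end{proof}

In the rest of this section and in Section \ref{sec:slope}, $u$ is a fixed Obstacle Gradient Flow. Constants $C$ may depend on this flow, but never on $t$. We abbreviate
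\begin{equation*}
p(x,t):=u(t)'(x),\qquad z(x,t):=u(t)''(x).
\end{equation*}
For functions of $(x,t)$, primes and dots denote derivatives in $x$ and $t$. Note that $p$ is continuous. Let $\T$ be the set of all $t\geq1$ at which $u$ is differentiable and $(FVI)$ holds. It has full measure in $[1,\infty)$.

\begin{lemma}[Decay of the Velocity, Proof in Appendix \ref{sec:App}]\label{lem:velocity}
The function $t\mapsto\|\dot u(t)\|$ is bounded on $\T$ and tends to zero as $t\to\infty$ in $\T$.
\end{lemma}

\subsection{A Pointwise Form of the Flow}

\begin{prop}[The Flow Equation]\label{prop:pointwise}
For $t\in\T$, the function $m:=\dot z+2a(p)z$ lies in $W^{1,1}(0,1)$ and
\begin{equation}\label{eq:flow}
m'=a'(p)z^2+f,\qquad m(0,t)=m(1,t)=0,
\end{equation}
where $f(\cdot,t)$ is nondecreasing on $[0,1]$ and locally constant on $\{u(t)>\psi\}$. Moreover, there are $C,F,\delta>0$ such that the following holds for all $t\in\T$.
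\begin{enumerate}
\item $\|f(\cdot,t)\|_{L^1}+\|m(\cdot,t)\|_{W^{1,1}}\leq C$. In particular, $|f(x,t)|\leq C/\min\{x,1-x\}$.
\item If $p(x,t)\geq0$ for some $x\leq\delta$, then $f(\cdot,t)$ is constant on $[0,2\delta]$.
\item $f\geq-F$ wherever $p\geq0$, and $f\leq F$ wherever $p\leq0$.
\end{enumerate}
\end{prop}

\begin{proof}
By $(FVI)$, the integral $\int_0^1(m\phi''+a'(p)z^2\phi')\dd x$ is nonnegative if $\phi\in H$ is nonnegative. It vanishes if $\phi$ is supported in $\{u(t)>\psi\}$, which is a neighborhood of $0$ and $1$ in $[0,1]$. Hence the distribution $f:=m'-a'(p)z^2$ is a nondecreasing function, locally constant on this set. For $\phi$ supported near $0$ the integral equals $-m(0,t)\phi'(0)$. So $m(0,t)=0$, and likewise $m(1,t)=0$.

By \eqref{eq:diss} and Lemma \ref{lem:velocity}, $a'(p)z^2$ is bounded in $L^1$ and $m$ is bounded in $L^2$. The convex function $x\mapsto\int_0^xf=m-\int_0^xa'(p)z^2$ is thus bounded in $L^2$ and at both endpoints, hence uniformly. This gives (1).

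Choose $\delta\in(0,\frac14)$ with $2\delta\,\E(u_0)\leq G(1)^2$ and $\psi<-2\delta$ on $[0,2\delta]\cup[1-2\delta,1]$. In the situation of (2), \eqref{eq:hoelder} yields $p\geq-1$ and therefore $u(t)>\psi$ on $[0,2\delta]$. This proves (2), and the analogous statement holds at the right end. By monotonicity of $f$, (3) follows with any bound $F>0$ for $|f|$ on $[\delta,1-\delta]\times\T$.
\end{proof}

\begin{remark}\label{rem:reflect}
We take $f(x,t)$ to be the mean of its one-sided limits in $x$, and put $f=0$ for $t\notin\T$. As a pointwise limit of mollifications in $x$, the function $f$ is then jointly measurable, and measurable in $t$ for each $x$. We will often argue \emph{by reflection}: $u(t)(1-\cdot)$ is an Obstacle Gradient Flow for $\psi(1-\cdot)$, and its functions $p$ and $f$ are $-p(1-x,t)$ and $-f(1-x,t)$.
\end{remark}

\section{Equilibria}\label{sec:equi}

\subsection{Shape and Height of Equilibria}

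Limits of the flow may have a vertical part at the boundary, like the pseudographs of \cite{M1}. We therefore need a class slightly larger than that of critical points.

\begin{definition}[Equilibria]
An \emph{equilibrium} is a nonzero function $u\in C^0([0,1])\cap W^{3,\infty}_{loc}(0,1)$ with $u\geq\psi$ and the following properties. The function $v:=g(u')u''$ satisfies
\begin{equation}\label{eq:equi}
2g(u')v'=f
\end{equation}
for a nondecreasing function $f$ that is locally constant on $\{u>\psi\}$. Each of the two ends is
\begin{itemize}
\item either \emph{pinned}: $u$ is $C^2$ up to this end, and $u=u''=0$ there,
\item or \emph{vertical}: $u\geq0$ at this end, $f=0$ near it, and $u'(0+)=+\infty$, respectively $u'(1-)=-\infty$.
\end{itemize}
At least one end is pinned. If both are, we call $u$ \emph{regular}.
\end{definition}

Proposition \ref{prop:pointwise}, applied to a constant flow, shows that each nonzero critical point is a regular equilibrium. The function $v$ is Euler's substitution. For critical points, the next lemma is contained in \cite{DMOY}.

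\begin{lemma}[Concavity]\label{lem:concave}
If $u$ is an equilibrium, then $v<0<u$ on $(0,1)$, the function $f$ is not constant, and $\max\psi>0$. If $u$ is regular, then $f<0$ near $0$ and $f>0$ near $1$.
\end{lemma}

\begin{proof}
Clearly $v\not\equiv0$. If $u$ is regular, then $v(0)=v(1)=0$, so $f$ takes both signs. Since $f$ is monotone, \eqref{eq:equi} gives $v<0$. If, say, $0$ is a vertical end, then $f\geq0$ and $v(1)=0$. So $f>0$ near $1$, and again $v<0$. Thus $u$ is strictly concave and positive. As $f$ is not constant, $u$ touches $\psi$ in $(0,1)$.
\end{proof}

We can therefore use the slope as a parameter. Let $I=(b^-,b^+)\ni0$ be the range of $u'$ on $(0,1)$ and let $X:I\to(0,1)$ be the inverse of $u'$. We define
\begin{equation*}
y:=u\circ X,\qquad V:=v^2\circ X,\qquad R:=y\sqrt V,\qquad h(s):=\max_{x\in[0,1]}(u(x)-sx)\quad(s\in\R).
\end{equation*}
By \eqref{eq:equi}, $V'=f\circ X$. Since $X$ is decreasing, $V$ is concave. It is positive and not affine on $I$. Near $b^+$ it is a multiple of $b^+-s$ if $b^+<\infty$, and constant if $b^+=\infty$. On $I$ we have
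\begin{equation}\label{eq:legendre}
h'=-X,\qquad h''=\frac g{\sqrt V},\qquad y(s)=h(s)-sh'(s)=u(0)+\int_s^{b^+}\frac{\sigma g(\sigma)}{\sqrt{V(\sigma)}}\dd\sigma .
\end{equation}
Moreover, $h(s)>(s)_-$ on $I$ and $h(s)=(s)_-$ outside $I$.

We compare $R$ with its value on arcs that do not touch the obstacle. For real $s<b$ let
\begin{equation*}
Y(s,b):=\int_s^b\sigma g(\sigma)\sqrt{\frac{b-s}{b-\sigma}}\dd\sigma,\qquad Y(s,\infty):=\int_s^\infty\sigma g(\sigma)\dd\sigma=\frac2{(1+s^2)^{1/4}} .
\end{equation*}
For $s=0$ this integral appears in \cite{M1,Y1}, and its monotonicity is shown in \cite{Y1}. Varying $b$ amounts to rotating the rectangular elastica, as in \cite{Miura}.

\begin{lemma}[Height of Free Arcs, Proof in Appendix \ref{sec:App}]\label{lem:Y}
The function $Y$ is smooth on $\{s<b<\infty\}$ and has the following properties there.
\begin{enumerate}
\item If $\arctan b-\arctan s\leq\frac\pi2$, then $Y(s,b)<Y(s,\infty)$.
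\item If $b>0$ and $Y(s,b)<Y(s,\infty)$, then $\partial_bY(s,\cdot)>0$ on $((s)_+,b]$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Height of Equilibria]\label{lem:height}
Let $u$ be an equilibrium and $s\in I$.
\begin{enumerate}
\item If $V$ is affine on $[s,b^+)$, then $R(s)\geq Y(s,b^+)$, with equality if $b^+<\infty$.
\item If $b^+<\infty$ and $V$ is not affine on $[s,b^+)$, then $R(s)<Y(s,b^+)$.
\item If $u$ is regular, then $R(s)<Y(s,\infty)$, and $u<U_0$ on $(0,1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Claim (1) follows from \eqref{eq:legendre}. For (2), let $\ell$ be the affine function that agrees with $V$ at $(s)_+$ and vanishes at $b^+$. By concavity, $V\geq\ell$ at the positive points of $[s,b^+)$ and $V\leq\ell$ at the negative ones. Hence $0<y(s)<\int_s^{b^+}\sigma g\,\ell^{-1/2}\dd\sigma$ and $V(s)\leq\ell(s)$, which gives (2).

In (3) we may assume by reflection that $\arctan b^+-\arctan s\leq\frac\pi2$. Then $R(s)\leq Y(s,b^+)<Y(s,\infty)$. If $u<U_0$ fails, then $u-U_0$ has a nonnegative interior maximum. At that point $u'=U_0'$ and $v\leq-c_0$, so \eqref{eq:U0} gives $R(u')\geq c_0U_0=Y(u',\infty)$, a contradiction.
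\end{proof}

\subsection{Comparison of Two Equilibria}

\begin{prop}[Comparison]\label{prop:comparison}
If $u_1,u_2$ are equilibria and one of them is regular, then $u_1=u_2$.
\end{prop}

\begin{proof}
Put $I:=I_1\cap I_2$, $\Delta:=h_1-h_2$ and $W:=V_1-V_2$. If $s\in I_1$ and $u_1$ touches $\psi$ at $X_1(s)$, then $h_1(s)\leq h_2(s)$, because $u_2\geq\psi$. So $V_1$ is locally affine on $I_1\cap\{\Delta>0\}$, and $V_2$ is locally affine on $I_2\cap\{\Delta<0\}$. Together with \eqref{eq:legendre} this shows that on $I$
\begin{equation}\label{eq:signs}
\Delta\,W''\geq0\quad\text{as a measure},\qquad\Delta''\,W\leq0 .
\end{equation}

\textbf{Step 1.} We claim that $\Delta$ has a zero $s_+\in I$ such that
\begin{itemize}
\item[(a)] either $\Delta=0$ on $[s_+,\infty)$,
\item[(b)] or $s_+$ is the largest zero in $I$, and $\Delta'\cdot(R_1-R_2)>0$ at $s_+$.
\end{itemize}
The claim is symmetric in the indices, so let $b_1^+\geq b_2^+$. Then $b_2^+<\infty$. If $b_1^+=b_2^+$, then $V_i(s)=k_i(b_1^+-s)$ near this point. For $k_1=k_2$ we get (a), and otherwise we may assume $k_1<k_2$. In this case, and also if $b_1^+>b_2^+$, there is a maximal interval $(s_+,b_1^+)$ on which $\Delta>0$. Since $V_1$ is not affine on $I_1$, we have $s_+\in I_1$. Thus $h_2(s_+)=h_1(s_+)>(s_+)_-$, so that $s_+\in I$. By Lemma \ref{lem:height},
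\begin{equation*}
R_1(s_+)\geq Y(s_+,b_1^+),\qquad R_2(s_+)\leq Y(s_+,b_2^+).
\end{equation*}
We show that $R_1(s_+)>R_2(s_+)$. If $b_1^+=b_2^+$, then $V_2$ is not affine on $[s_+,b_2^+)$, since otherwise $\Delta(s_+)>0$. So the second inequality is strict. If $b_1^+>b_2^+$ and $Y(s_+,b_1^+)<Y(s_+,\infty)$, we apply Lemma \ref{lem:Y}(2). Finally, if $Y(s_+,b_1^+)\geq Y(s_+,\infty)$, then $u_1$ is not regular by Lemma \ref{lem:height}(3). Hence $u_2$ is, and $R_2(s_+)<Y(s_+,\infty)\leq R_1(s_+)$.

Clearly $\Delta'(s_+)\geq0$. At any zero $s\in I$ of $\Delta$ we have
\begin{equation}\label{eq:ydiff}
y_1(s)-y_2(s)=-s\,\Delta'(s).
\end{equation}
So $\Delta'(s_+)=0$ would give $W(s_+)>0$ and $\Delta''(s_+)<0$, although $\Delta>0$ to the right of $s_+$. This proves (b).

\textbf{Step 2.} By reflection there is a zero $s_-\in I$ such that either (a) $\Delta=0$ on $(-\infty,s_-]$, or (b) $s_-$ is the smallest zero in $I$ and $\Delta'\cdot(R_1-R_2)<0$ at $s_-$. If (b) holds for both points, then $s_-<s_+$. Otherwise we can arrange this by moving a point of type (a) outwards. After a further reflection we may assume $s_-\leq0$. At $s_-$ we then have $\Delta'W=0$ in case (a), and $\Delta'W<0$ in case (b) by \eqref{eq:ydiff}. Integrating $\Delta W''$ by parts twice and using \eqref{eq:signs}, we obtain
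\begin{equation}\label{eq:wronski}
(\Delta'W)(s_+)+\int_{s_-}^{s_+}|\Delta''W|\dd s\leq(\Delta'W)(s_-)\leq0 .
\end{equation}
If $s_+$ is of type (a), it follows that $s_-$ is of type (a) and that $\Delta''=0$ in between. Then $h_1=h_2$, and so $u_1=u_2$.

\textbf{Step 3.} It remains to exclude that $s_+$ is of type (b), say with $\Delta'(s_+)>0$ and $R_1(s_+)>R_2(s_+)$. The integral in \eqref{eq:wronski} is then positive. Hence $W(s_+)<0$, so $y_1(s_+)>y_2(s_+)$, and $s_+<0$ by \eqref{eq:ydiff}. On $[s_-,s_+]$ put
\begin{equation*}
r:=\sqrt{V_2/V_1},\qquad r_0:=r(s_+)>1,\qquad\omega(s):=\frac{s-s_-}{s_+-s_-} .
\end{equation*}
Then $\Delta''=(r-1)h_2''$ and $-W=\sqrt{V_1V_2}\,(r-\frac1r)$. By concavity $V_i\geq\omega V_i(s_+)$. Since $\Delta(s_\pm)=0$,
\begin{equation*}
\Delta'(s_+)=\int_{s_-}^{s_+}(r-1)\,\omega h_2''\dd s .
\end{equation*}
Inserting all this in \eqref{eq:wronski} gives
\begin{equation*}
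0\geq\int_{s_-}^{s_+}(r-1)\Big(r-\frac1r-r_0+\frac1{r_0}\Big)\omega h_2''\dd s=\int_{s_-}^{s_+}(r-r_0)k(r)\,\omega h_2''\dd s,
\end{equation*}
where $k(r):=r-1+\frac1{r_0}(1-\frac1r)$. As $k$ is increasing, $(r-r_0)k(r)\geq(r-r_0)k(r_0)$, and $k(r_0)>0$. Hence $\int(r-r_0)\,\omega h_2''\dd s\leq0$, and therefore
\begin{equation*}
\Delta'(s_+)\leq(r_0-1)\int_{s_-}^{s_+}h_2''\dd s\leq(r_0-1)(1-X_2(s_+)).
\end{equation*}
Since $u_2$ is concave and $u_2(1)\geq0$, we have $|s_+|(1-X_2(s_+))\leq y_2(s_+)$. Now \eqref{eq:ydiff} yields $y_1(s_+)\leq r_0y_2(s_+)$. This means $R_1(s_+)\leq R_2(s_+)$, a contradiction.
\end{proof}

\section{Boundedness of the Slope}\label{sec:slope}

\subsection{Limit Profiles}

\begin{definition}[Limit Profiles]
For a sequence $t_n\to\infty$ in $\T$ we write $u_n,p_n,f_n,\dots$ for the values at time $t_n$. The sequence \emph{generates the limit profile} $(w,f_\infty)$ if $G(p_n)\to w$ uniformly on $[0,1]$ and $f_n\to f_\infty$ pointwise on $(0,1)$. We then put
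\begin{equation*}
\Sigma^\pm:=\{w=\pm\tfrac{c_0}2\},\qquad\Omega:=[0,1]\setminus(\Sigma^+\cup\Sigma^-),\qquad p_\infty:=G^{-1}(w)\in[-\infty,\infty].
\end{equation*}
\end{definition}

By \eqref{eq:hoelder}, Proposition \ref{prop:pointwise}(1) and the theorems of Arzel\`a--Ascoli and Helly, each sequence $t_n\to\infty$ in $\T$ has a subsequence that generates a limit profile.

\begin{lemma}[The Limit Equation]\label{lem:limit}
Each limit profile satisfies $w\in W^{2,\infty}_{loc}(\Omega)$, $w'=0$ on $\Omega\cap\{0,1\}$, and
\begin{equation}\label{eq:limit}
2g(p_\infty)w''=f_\infty,\qquad(w'^2)'=f_\infty p_\infty'\qquad\text{a.e. in }\Omega .
\end{equation}
If $\Omega=[0,1]$, then $u_n$ converges in $H$ to a critical point.
\end{lemma}

\begin{proof}
Let $J\subset\Omega$ be a compact interval. On $J$ we have $p_n\to p_\infty$ uniformly. The $f_n$ are bounded on $J$. This is true even if $J$ contains $0$ or $1$, because then $u_n>\psi$ on a fixed neighborhood of that point. The sequence $m_n$ is precompact in $L^2$, and $\dot z_n\to0$ in $L^2$ by Lemma \ref{lem:velocity}. So $z_n=(m_n-\dot z_n)/(2a(p_n))$ converges to $p_\infty'$ in $L^2(J)$. By \eqref{eq:flow}, $m_n\to2a(p_\infty)p_\infty'$ in $W^{1,1}(J)$, and $(2a(p_\infty)p_\infty')'=a'(p_\infty)p_\infty'^2+f_\infty$. This is equivalent to \eqref{eq:limit}, and the boundary condition is inherited from $m_n$. If $J=[0,1]$, we can pass to the limit in $(FVI)$.
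\end{proof}

\begin{lemma}[Vertical Points of Limit Profiles]\label{lem:vertical}
Let $C_*:=4\sqrt2/G(1)$. Each limit profile has the following properties.
\begin{enumerate}
\item Let $(x_1,x_2)\subset\Omega$. If $x_1\in\Sigma^+$, then $f_\infty(x_1+)\geq0$. If $x_2\in\Sigma^-$, then $f_\infty(x_2-)\leq0$.
\item Let $x_0\in\Sigma^+$ be such that $\min_{[0,x_0]}p_\infty$ is finite. Then $f_\infty>0$ at some point of $(0,x_0)$, and $x_0\min_{[0,x_0]}p_\infty\leq C_*$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $x_2\in\Sigma^-$ and $f_\infty\geq\epsilon>0$ on a left neighborhood of $x_2$. There $w$ is convex and tends to its infimum, so it is decreasing. Hence $(w'^2)'\leq\epsilon p_\infty'$. As $p_\infty\to-\infty$, this makes $w'^2$ negative, which is absurd. The other claim follows by reflection.

(2) Consider a component of $\Omega\cap[0,x_0]$. Its right end lies in $\Sigma^+$. Its left end either lies in $\Sigma^+$, or it is $0$ and $w'(0)=0$. In both cases $w$ cannot be concave on the component, so $f_\infty>0$ somewhere in $(0,x_0)$. Hence $f_\infty>0$ from that point on, and (1) shows that $\Sigma^-$ has no smallest element. So $\Sigma^-=\emptyset$.

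Let $J$ be a component of $\Omega\cap(x_0,1]$. We claim that
\begin{equation}\label{eq:drop}
\int_J(p_\infty)_-\dd x\leq C_*|J| .
\end{equation}
The function $w$ is strictly convex on $J$, and $w'(\bar x)=0$ for some $\bar x\in J$. So $p_\infty$ decreases from $\infty$ to $-P:=p_\infty(\bar x)$, and it increases afterwards unless $\bar x=1$. For $P\leq1$ the claim is trivial, so let $P>1$. On the decreasing branch, $w'^2=V(p_\infty)$ with a concave function $V$ such that $V(-P)=0$. Hence
\begin{equation*}
V(s)\geq V(0)\Big(1+\frac sP\Big)\ \text{on }[-P,0],\qquad V\leq2V(0)\ \text{on }[0,1],\qquad f_\infty(\bar x-)\geq\frac{V(0)}P .
\end{equation*}
By the last inequality and \eqref{eq:limit}, $w'^2\geq V(0)(1+p_\infty/P)$ holds on the increasing branch as well. Changing variables and using Lemma \ref{lem:Y}(1), we find
\begin{equation*}
\int_J(p_\infty)_-\dd x\leq\frac{2Y(0,P)}{\sqrt{V(0)}}\leq\frac4{\sqrt{V(0)}},\qquad|J|\geq\int_0^1\frac g{\sqrt V}\dd s\geq\frac{G(1)}{\sqrt{2V(0)}} .
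\end{equation*}
This proves \eqref{eq:drop}. Finally, $\int_0^{x_0}p_n\dd x\leq\int_{x_0}^1(p_n)_-\dd x$ since $p_n$ has mean zero, and $(p_n)_-\to(p_\infty)_-$ uniformly. Summing \eqref{eq:drop} over all $J$ finishes the proof.
\end{proof}

\subsection{Memory Variables}

For smooth solutions, \eqref{eq:flow} can be written as
\begin{equation*}
\partial_tu'''+2a(p)u'''=f-a'(p)z^2 .
\end{equation*}
Where $p>0$, the right hand side is at least $f$. A lower bound for $u'''$, which prevents high peaks of $p$, should thus depend only on the history of $f$ at the same point. We now make this precise, without any regularity beyond $H$.

\begin{definition}[Steep Regions and Memory Variables]
Let $c\in[0,1)$ and $K,T\geq1$. \emph{Steep regions} with these parameters are sets $\D^+$ and $\D^-$ that are unions of connected components of
\begin{equation*}
\{(x,t)\in[c,1]\times[T,\infty):p>K\}\quad\text{and}\quad\{(x,t)\in[0,1-c]\times[T,\infty):p<-K\},
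\end{equation*}
respectively. On $[0,1]\times[T,\infty)$ we put $q^\pm:=|p|$ in $\D^\pm$ and $q^\pm:=K$ elsewhere. Let $\bar f:=\max\{-F,\min\{f,F\}\}$ with $F$ from Proposition \ref{prop:pointwise}. The \emph{memory variables} $\lambda^\pm$ are defined for each $x\in[0,1]$ by
\begin{equation}\label{eq:memory}
\dot\lambda^\pm+2a(q^\pm)\lambda^\pm=\mp\bar f,\qquad\lambda^\pm(x,T)=0 .
\end{equation}
\end{definition}

\begin{prop}[Memory Controls the Slope]\label{prop:memory}
For given steep regions there is a constant $C$ such that for all $t\geq T$
\begin{align}
q^+(x_2,t)-q^+(x_1,t)&\leq C+\sup_{[x_1,1]}(\lambda^+(\cdot,t))_+&&\text{if }c\leq x_1<x_2\leq1,\label{eq:mem+}\\
q^-(x_1,t)-q^-(x_2,t)&\leq C+\sup_{[0,x_2]}(\lambda^-(\cdot,t))_+&&\text{if }0\leq x_1<x_2\leq1-c.\label{eq:mem-}
\end{align}
If $c=0$, then also
\begin{equation}\label{eq:mem0}
\max_{[0,1]}q^\pm(\cdot,t)\leq C+\sup_{[0,1]}(\lambda^\pm(\cdot,t))_+ .
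\end{equation}
\end{prop}

\begin{proof}
By reflection it is enough to treat the sign $+$, which we drop. We work on $[c,1]\times[T,\infty)$. On each line parallel to an axis, $q-K$ arises from $(p-K)_+$ by discarding some components of its positivity set. So $q$ is locally absolutely continuous on these lines, with $q'=\mathbf 1_\D z$ and $\dot q=\mathbf 1_\D\dot p$. Let
\begin{equation*}
\chi:=\min\{q-K,1\},\qquad\mathcal B:=\{K<q<K+1\},
\end{equation*}
so that $\chi'=\mathbf 1_{\mathcal B}z$ and $\dot\chi=\mathbf 1_{\mathcal B}\dot p$ almost everywhere. We split $\chi z=\hat z+\rho$, where $\hat z$ solves
\begin{equation}\label{eq:zhat}
\partial_t\hat z+2a(q)\hat z=\chi m,\qquad\hat z(\cdot,T)=0 .
\end{equation}

\textbf{We first estimate $\rho$.} Since $\chi a(p)=\chi a(q)$ and $\dot z=m-2a(p)z$, we have $\dot\rho+2a(q)\rho=\mathbf 1_{\mathcal B}\dot pz$. Young's inequality gives
\begin{equation*}
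\frac{\mathrm d}{\mathrm dt}\int_c^1\rho^2\dd x+2\int_c^1a(q)\rho^2\dd x\leq\int_c^1\mathbf 1_{\mathcal B}\frac{\dot p^2z^2}{2a(q)}\dd x\leq\frac{\E(u_0)}{2a(K+1)^2}\,\|\dot u\|^2 .
\end{equation*}
By \eqref{eq:diss}, $\rho(\cdot,t)$ is therefore bounded in $L^2(c,1)$, and the function
\begin{equation*}
e:=7a(q)\rho^2+\frac{\dot z^2}{a(K+1)}
\end{equation*}
is integrable over $[c,1]\times[T,\infty)$.

\textbf{Next we bound $\hat z'$ from below.} The functions $q,\chi,m$ are bounded in $W^{1,1}(c,1)$, locally uniformly in $t$. By the variation of constants formula the same holds for $\hat z$, and we may differentiate \eqref{eq:zhat} in $x$. Substituting \eqref{eq:flow} and $\hat z=\chi z-\rho$, and noting that $a'(q)<0$, we get almost everywhere
\begin{align*}
\partial_t\hat z'+2a(q)\hat z'&=(\chi m)'-2a'(q)q'\hat z\\
&=\chi f+\mathbf 1_{\mathcal B}\,z\big(2a(q)z+\dot z\big)+\mathbf 1_\D\,|a'(q)|\big(\chi z^2-2z\rho\big).
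\end{align*}
The sum of the last two terms is at least $-e$. Indeed, it vanishes outside $\D$. On $\D\setminus\mathcal B$ we have $\chi=1$, so it is at least $-|a'(q)|\rho^2$. On $\mathcal B$ it is at least
\begin{equation*}
2a(q)z^2-|z\dot z|-5a(q)|z\rho|\geq-\frac{\dot z^2}{4a(q)}-\frac{25}4a(q)\rho^2 .
\end{equation*}
Where $\chi>0$ we have $f\geq\bar f$ by Proposition \ref{prop:pointwise}(3). Hence $\chi f\geq\bar f-F(1-\chi)\geq\bar f-Fa(q)/a(K+1)$. Adding \eqref{eq:memory}, we obtain
\begin{equation*}
\partial_t(\hat z'+\lambda)+2a(q)(\hat z'+\lambda)\geq-e-Ca(q).
\end{equation*}
Integration in time gives $\hat z'(x,t)\geq-\lambda(x,t)-e_0(x)$, where $e_0:=C+\int_T^\infty e\dd t$ lies in $L^1(c,1)$.

Since $m(1,\cdot)=0$, we have $\hat z(1,t)=0$. Thus $\hat z(x,t)\leq C+\sup_{[x,1]}(\lambda(\cdot,t))_+$. The function $\int_K^q\min\{s-K,1\}\dd s$ differs from $q$ by at most $K+1$, and its $x$-derivative is $\chi z=\hat z+\rho$. This proves \eqref{eq:mem+}. If $c=0$, then also $\hat z(0,t)=0$, so $|\hat z|\leq C+\sup_{[0,1]}(\lambda(\cdot,t))_+$. As $p(\cdot,t)$ has a zero, at which $q=K$, we get \eqref{eq:mem0}.
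\end{proof}

The forcing terms for $\lambda^+$ and $\lambda^-$ have opposite signs. The next lemma exploits this.

\begin{lemma}[A Lyapunov Function on Pairs of Points]\label{lem:pairs}
Fix steep regions and a set $\Pi\subset[0,1]^2$ that contains the diagonal. Assume the following.
\begin{itemize}
\item[(A)] If $t\in\T$, $(x_1,x_2)\in\Pi$, $(x_1,t)\in\D^-$ and $(x_2,t)\in\D^+$, then $f(x_1,t)\leq f(x_2,t)$.
\item[(B)] For each $M>0$ there is $L\geq\max\{K,T\}$ such that for all $t\in\T$ with $t\geq L$ and all $x\in[0,1]$:
\begin{itemize}
\item if $q^+(x,t)>L$ and $\lambda^-(x_1,t)\leq M$ whenever $(x_1,x)\in\Pi$, then $f(x,t)\geq0$;
\item if $q^-(x,t)>L$ and $\lambda^+(x_2,t)\leq M$ whenever $(x,x_2)\in\Pi$, then $f(x,t)\leq0$.
\end{itemize}
\end{itemize}
Then $\lambda^+$ and $\lambda^-$ are bounded from above on $[0,1]\times[T,\infty)$.
\end{lemma}

\begin{proof}
Let $\Lambda_0:=F/a(K)$, take $L$ from (B) for $M:=\Lambda_0+1$, and let $\Lambda:=\Lambda_0+F/a(L)+1>2\Lambda_0$. For $(x_1,x_2)\in\Pi$ define
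\begin{equation*}
\Theta_{x_1,x_2}(t):=\max\{\lambda^-(x_1,t),\Lambda_0\}+\max\{\lambda^+(x_2,t),\Lambda_0\},\qquad\overline\Theta:=\sup_\Pi\Theta_{x_1,x_2}.
\end{equation*}
Since $|\lambda^\pm|\leq Ft$, these functions have a common Lipschitz constant on each bounded time interval. Fix a pair and write $\Theta=\Theta_{x_1,x_2}$. We claim that
\begin{equation}\label{eq:lyap}
\dot\Theta\leq0\quad\text{for almost all }t\geq L\text{ with }\Theta(t)\geq\max\{\overline\Theta(t)-1,\Lambda\}.
\end{equation}
At such a time, at least one of $\lambda^-(x_1,t)$ and $\lambda^+(x_2,t)$ exceeds $\Lambda_0$. If both do, then
\begin{equation*}
\dot\Theta=\bar f(x_1,t)-\bar f(x_2,t)-2\big(a(q^-)\lambda^-\big)(x_1,t)-2\big(a(q^+)\lambda^+\big)(x_2,t).
\end{equation*}
If $(x_1,t)\in\D^-$ and $(x_2,t)\in\D^+$, this is nonpositive by (A). Otherwise $q^-(x_1,t)$ or $q^+(x_2,t)$ equals $K$, and $\dot\Theta\leq2F-2a(K)\Lambda_0=0$.

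Now let $\lambda^-(x_1,t)\leq\Lambda_0$, the remaining case being symmetric. At almost all such times
\begin{equation*}
\dot\Theta=-\bar f(x_2,t)-2\big(a(q^+)\lambda^+\big)(x_2,t),\qquad\lambda^+(x_2,t)\geq F/a(L).
\end{equation*}
So $\dot\Theta\leq0$ if $q^+(x_2,t)\leq L$. Let $q^+(x_2,t)>L$. From $\overline\Theta\leq\Theta+1$ we infer $\lambda^-(x,t)\leq M$ whenever $(x,x_2)\in\Pi$. By (B), $\bar f(x_2,t)\geq0$, and \eqref{eq:lyap} follows.

Let $[t_1,t_2]\subset[L,\infty)$ be so short that each $\Theta_{x_1,x_2}$ oscillates by at most $\frac12$ on it. If some pair had $\Theta(t_2)>\max\{\overline\Theta(t_1),\Lambda+1\}$, then \eqref{eq:lyap} would apply on all of $[t_1,t_2]$ and give the contradiction $\Theta(t_2)\leq\Theta(t_1)$. Each bounded interval is a finite union of such intervals, so $\overline\Theta\leq\max\{\overline\Theta(L),\Lambda+1\}$ on $[L,\infty)$. Since $\Pi$ contains the diagonal, the claim follows.
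\end{proof}

\subsection{Exclusion of Vertical Parts}

We apply Lemma \ref{lem:pairs} twice. The first application works for every obstacle.

\begin{prop}[Vertical Parts are Attached to the Boundary]\label{prop:attached}
For each limit profile, $\Sigma^+$ is empty or of the form $[0,x^+]$, and $\Sigma^-$ is empty or of the form $[x^-,1]$.
\end{prop}

\begin{proof}
Fix $c\in(0,1)$ with $c\,\E(u_0)<G(1)^2$. Put $N:=C_*/c$ and $\underline p(x,t):=\min_{[0,x]}p(\cdot,t)$, which is a continuous function.

\textbf{Choice of the steep regions.} There are $K,T\geq1$ such that
\begin{equation}\label{eq:gap}
\underline p(x,t)\notin(N+1,N+3)\qquad\text{whenever }x\geq c,\ t\geq T,\ p(x,t)>K .
\end{equation}
Otherwise we find $x_n\geq c$ and $t_n\to\infty$ with $p(x_n,t_n)\to\infty$ and $\underline p(x_n,t_n)\in(N+1,N+3)$. By continuity we can take $t_n\in\T$. A subsequence generates a limit profile with a point $x_0\in\Sigma^+\cap[c,1]$ such that $\min_{[0,x_0]}p_\infty\in[N+1,N+3]$. This contradicts Lemma \ref{lem:vertical}(2).

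We enlarge $K$ and $T$ so that \eqref{eq:gap} also holds for the reflected flow. Then
\begin{align*}
\D^+&:=\big\{(x,t)\in[c,1]\times[T,\infty):p(x,t)>K,\ \underline p(x,t)<N+2\big\},\\
\D^-&:=\big\{(x,t)\in[0,1-c]\times[T,\infty):p(x,t)<-K,\ \max\nolimits_{[x,1]}p(\cdot,t)>-N-2\big\}
\end{align*}
are steep regions. We take $\Pi:=\{x_1\leq x_2\}$. Condition (A) holds because $f(\cdot,t)$ is nondecreasing.

\textbf{Verification of (B).} By reflection it suffices to check the first implication. Let $(x,t)\in\D^+$ and $\lambda^-(\cdot,t)\leq M$ on $[0,x]$. We first show that
\begin{equation}\label{eq:lower}
\underline p(x,t)\geq-(K+C+M)
\end{equation}
with $C$ from Proposition \ref{prop:memory}. Suppose that $p(x_1,t)<-K$ for some $x_1<x$. Then $p(\cdot,t)$ has a zero $x_2\in(x_1,x)$, and $x-x_2>c$ by \eqref{eq:hoelder}. So $x_2<1-c$, $(x_1,t)\in\D^-$ and $q^-(x_2,t)=K$. Now \eqref{eq:mem-} gives \eqref{eq:lower}.

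If the implication fails for every $L$, there are such points $(x_n,t_n)$ with $t_n\to\infty$ in $\T$, $p_n(x_n)\to\infty$ and $f_n(x_n)<0$. Along a subsequence we get a limit profile and $x_n\to x_0\in\Sigma^+$. By \eqref{eq:lower} and the definition of $\D^+$, $\min_{[0,x_0]}p_\infty$ is finite. But $f_\infty\leq0$ on $(0,x_0)$ by monotonicity, contrary to Lemma \ref{lem:vertical}(2).

\textbf{Conclusion.} By Lemma \ref{lem:pairs} and \eqref{eq:mem+},
\begin{equation}\label{eq:oneside}
q^+(x_2,t)\leq q^+(x_1,t)+C\qquad\text{for }c\leq x_1<x_2\leq1,\ t\geq T .
\end{equation}
Suppose that for some limit profile $\Sigma^+$ is not of the asserted form. Then there are $0<x_1<x_2$ with $x_1\notin\Sigma^+$ and $x_2\in\Sigma^+$. We carry out the construction with $c\leq x_1$. By Lemma \ref{lem:vertical}(2), $\min_{[0,x_2]}p_\infty\leq N$, so $(x_2,t_n)\in\D^+$ for large $n$. Thus $q^+(x_2,t_n)\to\infty$, whereas $q^+(x_1,t_n)\leq\max\{K,p_n(x_1)\}$ is bounded. This contradicts \eqref{eq:oneside}. The claim for $\Sigma^-$ follows by reflection.
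\end{proof}

\begin{prop}[Global Bound for the Slope]\label{prop:bound}
If a critical point exists, then $\sup_{t\geq0}\|u(t)'\|_\infty<\infty$.
\end{prop}

\begin{proof}
The critical point is zero or a regular equilibrium. So $\psi<U_0$ on $[0,1]$ by Lemma \ref{lem:height}(3).

\textbf{We show that $u_n>\psi$ for large $n$ if both $\Sigma^+$ and $\Sigma^-$ are nonempty.} In this case $\Omega=(x^+,x^-)$ by Proposition \ref{prop:attached}. Lemma \ref{lem:vertical}(1) and monotonicity give $f_\infty=0$ on $\Omega$, so $w$ is affine there. Suppose that along a subsequence $u_n(x_n)=\psi(x_n)$ and $x_n\to x_0$. For large $n$ we have $u_n\geq0$ on a fixed neighborhood of $\{0,1\}$, hence $x_0\in(0,1)$. By Fatou's lemma,
\begin{equation*}
\psi(x_0)\geq\int_0^{x_0}p_\infty\dd x\quad\text{if }x_0<x^-,\qquad\psi(x_0)\geq-\int_{x_0}^1p_\infty\dd x\quad\text{if }x_0>x^+ .
\end{equation*}
If $\Omega\neq(0,1)$, one of these inequalities applies with right hand side $+\infty$. If $\Omega=(0,1)$, then $p_\infty=U_0'$ and $\psi(x_0)\geq U_0(x_0)$. Both are impossible.

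Consequently there are $K,T\geq1$ with the following property. If $t\in\T$, $t\geq T$, $\max p(\cdot,t)>K$ and $\min p(\cdot,t)<-K$, then $u(t)>\psi$, so that $f(\cdot,t)$ is constant. We choose
\begin{equation*}
c:=0,\qquad\D^\pm:=\{(x,t)\in[0,1]\times[T,\infty):\pm p>K\},\qquad\Pi:=[0,1]^2 .
\end{equation*}
Then (A) holds.

\textbf{Verification of (B).} Again we only check the first implication. If it fails for some $M$ and every $L$, there are $x_n$ and $t_n\to\infty$ in $\T$ with $p_n(x_n)\to\infty$, $f_n(x_n)<0$ and $\lambda^-(\cdot,t_n)\leq M$ on $[0,1]$. By \eqref{eq:mem0}, the $p_n$ are uniformly bounded from below. Along a subsequence we get a limit profile with $\Sigma^-=\emptyset$ and $\Sigma^+\neq\emptyset$. Fatou's lemma shows that $p_\infty\in L^1(0,1)$ and $\int_0^1p_\infty\dd x\leq0$. By Proposition \ref{prop:attached}, $\Sigma^+=\{0\}$, and so $x_n\to0$. Proposition \ref{prop:pointwise}(2) shows that $f_\infty$ is a nonpositive constant on $(0,2\delta)$. This constant is zero by Lemma \ref{lem:vertical}(1).

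Let $u_\infty(x):=-\int_x^1p_\infty$. Then $u_\infty(0)\geq0$, and $u_n\to u_\infty$ locally uniformly in $(0,1]$. Hence $u_\infty\geq\psi$, and $f_\infty$ is locally constant on $\{u_\infty>\psi\}$. In view of Lemma \ref{lem:limit}, $u_\infty$ is an equilibrium with a vertical end at $0$ and a pinned end at $1$. By Lemma \ref{lem:concave}, $\max\psi>0$, so the given critical point is a regular equilibrium. This contradicts Proposition \ref{prop:comparison}.

Lemma \ref{lem:pairs} and \eqref{eq:mem0} now bound $|p|$ for $t\geq T$. For $t\leq T$ it is bounded by continuity.
\end{proof}

\section{Asymptotics of the Flow}\label{sec:asym}

\subsection{Classification of the Asymptotic Behavior}

\begin{theorem}[Convergence or Blow-Up]\label{thm:main}
Let $\psi\in C^0([0,1])$ satisfy $\psi(0),\psi(1)<0$.
\begin{enumerate}
\item Suppose that \eqref{eq:VI} has a solution $u_*$. Then for every $u_0\in C_\psi$ the Obstacle Gradient Flow starting at $u_0$ satisfies
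\begin{equation*}
\lim_{t\to\infty}\|u(t)-u_*\|=0 .
\end{equation*}
In particular, $u_*$ minimizes $\E$ in $C_\psi$.
\item Suppose that \eqref{eq:VI} has no solution. Then for every $u_0\in C_\psi$
\begin{equation*}
\lim_{t\to\infty}\|u(t)'\|_\infty=\infty .
\end{equation*}
\end{enumerate}
\end{theorem}

\begin{proof}
Since $u$ is continuous and $\T$ is dense in $[1,\infty)$, it suffices to take the limits in $\T$.

(1) There is no other critical point. This follows from Lemma \ref{lem:concave} if $\psi\leq0$, and from Proposition \ref{prop:comparison} otherwise. By Proposition \ref{prop:bound}, each limit profile has $\Omega=[0,1]$. So by Lemma \ref{lem:limit}, each sequence $t_n\to\infty$ in $\T$ has a subsequence along which $u(t_n)\to u_*$ in $H$. This proves the convergence. Now \eqref{eq:diss} gives $\E(u_*)\leq\E(u_0)$ for all $u_0\in C_\psi$.

(2) If $\|u(t_n)'\|_\infty$ were bounded for some $t_n\to\infty$ in $\T$, Lemma \ref{lem:limit} would produce a critical point.
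\end{proof}

\subsection{The Rate of Convergence}

Let $u$ be a critical point. We use $p=u'$, $z=u''$, $v=g(p)z$ and $f$ as before. Let $\mu$ be the measure $f'$ and $S\subset\{u=\psi\}$ its support. By \eqref{eq:flow}, $D\E(u)(\phi)=\int\phi\dd\mu$ for all $\phi\in H$. We differentiate $\int(G(p+\epsilon\phi')')^2\dd x$ twice in $\epsilon$ and integrate by parts. With $\zeta:=g(p)\phi'$ this gives
\begin{equation*}
Q(\phi):=\tfrac12D^2\E(u)(\phi,\phi)=\int_0^1\big(\zeta'^2+B\zeta^2\big)\dd x,\qquad B:=-\frac{fg'(p)}{2g(p)^3}.
\end{equation*}

\begin{prop}[Strict Stability]\label{prop:stable}
If $\phi\in H\setminus\{0\}$ vanishes on $S$, then $Q(\phi)>0$.
\end{prop}

\begin{proof}
If $u=0$, then $Q(\phi)=\|\phi\|^2$. So let $u$ be a regular equilibrium. Then $S$ is a nonempty compact subset of $(0,1)$. Let $H_S:=\{\phi\in H:\phi|_S=0\}$. For $\phi\in H_S$, the function $u$ is also a critical point for the obstacle $\min\{\psi,u+\phi\}$. So $\E(u+\phi)\geq\E(u)$ by Theorem \ref{thm:main}, and hence $Q\geq0$ on $H_S$. Now let $\phi\in H_S$ with $Q(\phi)=0$. We have to show that $\phi=0$. On $(0,1)$ put $\xi:=\phi'/z=\zeta/v$.

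\textbf{The end intervals.} Since $\phi$ minimizes $Q$ on $H_S$, there is $k\in\R$ with
\begin{equation}\label{eq:jacobi}
-\zeta''+B\zeta=\frac k{g(p)}\quad\text{on }(0,\min S),\qquad\zeta'(0)=0 .
\end{equation}
This is the linearization of \eqref{eq:equi}. More precisely, let $b:=p(0)>0$ and let $u_\epsilon$ solve \eqref{eq:equi} on $[0,\min S]$ with the constant right hand side $f(0)-2k\epsilon<0$ and with $u_\epsilon(0)=u_\epsilon''(0)=0$, $u_\epsilon'(0)=b+\epsilon\phi'(0)$. Then $\phi=\partial_\epsilon u_\epsilon|_{\epsilon=0}$ on this interval. As in Lemma \ref{lem:height}(1),
\begin{equation*}
-u_\epsilon v_\epsilon=Y\big(u_\epsilon',b+\epsilon\phi'(0)\big)\quad\text{on }(0,\min S].
\end{equation*}
At $\epsilon=0$ we take the $\epsilon$-derivative of this identity and subtract $\xi$ times its $x$-derivative. The result is
\begin{equation}\label{eq:linY}
|v|\,(\phi-p\xi+u\xi')=\partial_bY(p,b)\,\phi'(0).
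\end{equation}
Here $\partial_bY(p,b)>0$ by Lemma \ref{lem:height}(3) and Lemma \ref{lem:Y}(2).

If $\phi'(0)=0$, the $u_\epsilon$ are dilations of $u$. Then $\phi$ is a multiple of $u-xu'$ on $[0,\min S]$. The latter function is positive at $\min S$, so $\phi=0$ on $[0,\min S]$. In this case we put $x_1:=\min S$.

If $\phi'(0)\neq0$, let $x_1\leq\min S$ be the first positive zero of $\phi$. Suppose that $\phi'(0)>0$. Then $\xi(x_1)\geq0$, and \eqref{eq:linY} gives $u\xi'>p\xi$ at $x_1-$. If $\xi(x_1)$ were zero, we would get $\phi'(x_1)=0$ and $\phi''(x_1-)<0$, although $\phi>0$ on $(0,x_1)$. So $\xi(x_1)>0$. For $\phi'(0)<0$ we apply this to $-\phi$.

We define a zero $x_2\geq\max S$ of $\phi$ in the same way from the right. In all cases
\begin{equation}\label{eq:ends}
(\xi\xi')(x_1-)\geq\frac{p\xi^2}u(x_1),\qquad-(\xi\xi')(x_2+)\geq-\frac{p\xi^2}u(x_2).
\end{equation}
The first inequality is strict if $\phi'(0)\neq0$, and the second one if $\phi'(1)\neq0$.

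\textbf{The middle interval.} By \eqref{eq:jacobi} and $\phi(x_1)=0$, the interval $(0,x_1)$ contributes $(\zeta\zeta')(x_1-)$ to $Q(\phi)$. Likewise $(x_2,1)$ contributes $-(\zeta\zeta')(x_2+)$. On $[x_1,x_2]$ we write $\zeta'^2=v^2\xi'^2+v'(v\xi^2)'$ and integrate by parts, using that $v''=Bv+\mu/(2g(p))$ as measures. Since $\zeta\zeta'-vv'\xi^2=v^2\xi\xi'$, we find
\begin{equation*}
0=Q(\phi)=(v^2\xi\xi')(x_1-)-(v^2\xi\xi')(x_2+)+\int_{x_1}^{x_2}v^2\xi'^2\dd x+\int_{[x_1,x_2]}\frac{|v|\xi^2}{2g(p)}\dd\mu .
\end{equation*}
By \eqref{eq:ends}, the number
\begin{equation*}
A:=\frac{pv^2\xi^2}u(x_1)-\frac{pv^2\xi^2}u(x_2)+\int_{x_1}^{x_2}v^2\xi'^2\dd x
\end{equation*}
is thus nonpositive, and it is negative unless $\phi'(0)=\phi'(1)=0$.

We claim that $A\geq0$. This is clear if $x_1=x_2$ or if $p(x_1)\geq0\geq p(x_2)$. By reflection we may thus assume $x_1<x_2$ and $p(x_1)<0$. Then only the first term of $A$ can be negative. Put $\omega:=(p-p(x_2))/(p(x_1)-p(x_2))$, which has values in $[0,1]$ on $[x_1,x_2]$. From $\int_{x_1}^{x_2}\xi p'\dd x=\int_{x_1}^{x_2}\phi'\dd x=0$ we get $\xi(x_1)=-\int_{x_1}^{x_2}\omega\xi'\dd x$. Concavity of $V$ gives $v^2\geq\omega^2v(x_1)^2$. Hence
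\begin{equation*}
(v^2\xi^2)(x_1)\leq(x_2-x_1)\int_{x_1}^{x_2}v^2\xi'^2\dd x .
\end{equation*}
Since $u$ is concave, $u(x_1)\geq|p(x_1)|(1-x_1)$, and $A\geq0$ follows.

We conclude that $A=0$ and $\phi'(0)=\phi'(1)=0$. So $\phi$ vanishes outside $(x_1,x_2)$, and $\xi(x_1)=\xi(x_2)=0$. Now $A=0$ gives $\xi=0$ on $[x_1,x_2]$, and therefore $\phi=0$.
\end{proof}

\begin{theorem}[Exponential Convergence]\label{thm:rate}
In case (1) of Theorem \ref{thm:main} there is $\nu=\nu(\psi)>0$ with the following property. For every $u_0\in C_\psi$ there is $C=C(\psi,u_0)$ such that
\begin{equation*}
\|u(t)-u_*\|\leq Ce^{-\nu t}\qquad\forall\,t\geq0 .
\end{equation*}
\end{theorem}

\begin{proof}
We claim that there are $\nu,\epsilon>0$ such that
\begin{equation}\label{eq:coercive}
D\E(\tilde u)(\tilde u-u_*)\geq\nu\|\tilde u-u_*\|^2\qquad\text{for all }\tilde u\in C_\psi\text{ with }\|\tilde u-u_*\|\leq\epsilon .
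\end{equation}
Otherwise, Taylor's formula gives $u_*+\epsilon_n\phi_n\in C_\psi$ with $\|\phi_n\|=1$, $\epsilon_n\downarrow0$ and
\begin{equation*}
\limsup_{n\to\infty}\Big(\frac1{\epsilon_n}\int\phi_n\dd\mu+2Q(\phi_n)\Big)\leq0 .
\end{equation*}
We may assume that $\phi_n\to\phi$ weakly in $H$, hence in $C^1([0,1])$. Since $\phi_n\geq0$ on $S$ and $Q(\phi_n)$ is bounded, we get $\phi=0$ on $S$ and $\limsup Q(\phi_n)\leq0$. The form $Q$ is the sum of $\int a(u_*')\phi''^2\dd x$ and a weakly sequentially continuous form. So $Q(\phi)\leq0$, and $\phi=0$ by Proposition \ref{prop:stable}. But then $\liminf Q(\phi_n)\geq\min a(u_*')>0$, a contradiction.

By Theorem \ref{thm:main}, $\|u(t)-u_*\|\leq\epsilon$ for all large $t$. For almost all such $t$, $(FVI)$ with $\tilde u=u_*$ and \eqref{eq:coercive} give $\frac{\mathrm d}{\mathrm dt}\|u(t)-u_*\|^2\leq-2\nu\|u(t)-u_*\|^2$.
\end{proof}

\subsection{Symmetric Obstacles}

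For symmetric obstacles the two cases can be told apart explicitly. The initial datum need not be symmetric.

\begin{cor}[The Threshold for Convergence]\label{cor:sym}
Let $\psi=\psi(1-\cdot)$. If $\psi<U_0$ on $[0,1]$, then every Obstacle Gradient Flow converges exponentially to the minimizer of $\E$ in $C_\psi$. Otherwise $\|u(t)'\|_\infty\to\infty$ along every Obstacle Gradient Flow.
\end{cor}

\begin{proof}
If a critical point exists, then $\psi<U_0$ by Lemma \ref{lem:height}(3). The converse is due to \cite{DD}, and we recall the argument in the form of \cite[Section 5.2]{M2}. For $c<c_0$, the symmetric function $u_c(x):=\int_0^xG^{-1}(\frac c2-cs)\dd s$ lies in $H$ and has energy $c^2$. As $c\uparrow c_0$ it converges uniformly to $U_0$. So if $\psi<U_0$, then some $u_c$ lies in $C_\psi$. The flow starting at $u_c$ stays symmetric by uniqueness, and \eqref{eq:hoelder} gives $|G(u(t)')|\leq\frac c2$ for all $t$. This excludes case (2) of Theorem \ref{thm:main}, so a critical point exists. Theorems \ref{thm:main} and \ref{thm:rate} finish the proof.
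\end{proof}

\begin{remark}
For a symmetric cone the condition reads $\psi(\frac12)<2/c_0$, which is the stationary threshold of \cite{Miura,Y1}. In case (2) of Theorem \ref{thm:main}, Proposition \ref{prop:attached} shows that the sets on which the graph becomes vertical are attached to the boundary. We have not determined the limit shape or the rate of blow-up in this case.
\end{remark}

\appendix

\section{Technical Proofs}\label{sec:App}

\begin{proof}[Proof of Lemma \ref{lem:velocity}]
We use the standard argument for semiconvex gradient flows, observing that the constant depends only on the energy. For $\tilde u,\phi\in H$,
\begin{equation*}
D^2\E(\tilde u)(\phi,\phi)=\int_0^1\big(2a(\tilde u')\phi''^2+4a'(\tilde u')\tilde u''\phi'\phi''+a''(\tilde u')\tilde u''^2\phi'^2\big)\dd x .
\end{equation*}
Since $|a'|+|a''|\leq Ca$, the modulus of this expression is at most $C(1+\E(\tilde u))\|\phi\|^2$. If $\|\tilde u-u(t)\|\leq1$, then $a(\tilde u')\leq e^{5/2}a(u(t)')$, and so $\E(\tilde u)\leq2e^{5/2}(\E(u_0)+1)$. Hence $D\E$ is Lipschitz on the unit ball around $u(t)$, with a constant $L$ independent of $t$. By \eqref{eq:diss}, $\|u(t+h)-u(t)\|^2\leq h\,\E(u_0)\leq1$ for small $h>0$. Adding the inequalities $(FVI)$ at $t$ and $t+h$ therefore gives
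\begin{equation*}
\frac{\mathrm d}{\mathrm dt}\|u(t+h)-u(t)\|^2\leq2L\|u(t+h)-u(t)\|^2\quad\text{a.e.}
\end{equation*}
We integrate, divide by $h^2$ and let $h\to0$. For $t\in\T$ and almost every $\tau\in(t-1,t)$ this yields $\|\dot u(t)\|\leq e^L\|\dot u(\tau)\|$. So $\|\dot u(t)\|^2\leq e^{2L}\int_{t-1}^t\|\dot u\|^2\dd\tau$, and the claim follows from \eqref{eq:diss}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:Y}]
Write $s=\tan\theta$, $b=\tan\beta$ and $\alpha:=\beta-\theta\in(0,\pi)$, and let $j(\alpha):=\int_0^\alpha\sqrt{\sin\tau}\dd\tau$. The substitution $\sigma=\tan(\beta-\tau)$ gives
\begin{equation*}
\sqrt{\cos\theta}\;Y(s,b)=\sqrt{\sin\alpha}\int_0^\alpha\frac{\sin(\beta-\tau)}{\sqrt{\sin\tau}}\dd\tau=2\sin\beta\sin\alpha-j(\alpha)\sqrt{\sin\alpha}\,\cos\beta .
\end{equation*}
So $Y$ is smooth. Since $\sqrt{\cos\theta}\;Y(s,\infty)=2\cos(\beta-\alpha)$, we obtain
\begin{equation*}
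\sqrt{\cos\theta}\,\big(Y(s,\infty)-Y(s,b)\big)=Z(\beta-\theta)\cos\beta,\qquad Z(\alpha):=2\cos\alpha+j(\alpha)\sqrt{\sin\alpha}.
\end{equation*}
Clearly $Z>0$ on $(0,\frac\pi2]$, which is (1). Moreover,
\begin{equation*}
Z'(\alpha)=-\sin\alpha+\frac{j(\alpha)\cos\alpha}{2\sqrt{\sin\alpha}}<0\qquad\text{on }(0,\pi),
\end{equation*}
because $j(\alpha)\cos\alpha\leq\int_0^\alpha\cos\tau\sqrt{\sin\tau}\dd\tau=\frac23(\sin\alpha)^{3/2}$. In the situation of (2) we have $Z(\beta-\theta)>0$. So both $\tilde\beta\mapsto Z(\tilde\beta-\theta)$ and $\tilde\beta\mapsto\cos\tilde\beta$ are positive with negative derivative on $((\theta)_+,\beta]$. This proves (2).
\end{proof}

\end{document}
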